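\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\epsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Pleba\'nski functions of class $S[A_1]$ and their poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridgeland and Del Monte computed the Pleba\'nski functions of the Joyce structures attached to Painlev\'e II and III$_3$, and proved that they are regular along the zero section. We give a single formula for the Pleba\'nski function on spaces of quadratic differentials of any genus and any pole orders. When there are no simple poles it is a sum, over the zeros of the differential, of the covariant Wronskian of the Higgs field. We prove that, outside a short list of cases, its polar set is exactly a theta divisor. We then classify the cases in which it is regular along the zero section, and find that regularity usually fails. In all the regular cases we compute the first derivatives along the zero section.
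\end{abstract}

\maketitle

\section{Introduction}

A Joyce structure on a complex manifold $M$ is a pencil of flat, symplectic, non-linear connections on $T_M$ with certain symmetries. The notion was introduced by Bridgeland \cite{B1} to encode Donaldson--Thomas invariants, and it makes the total space of $T_M$ into a complex hyperk\"ahler manifold \cite{BSt}. Locally the whole structure is determined by one function $W$, the Pleba\'nski function.

In the examples of class $S[A_1]$ the base $M$ parameterises pairs $(C,Q)$, where $Q$ is a quadratic differential with simple zeros on a compact Riemann surface $C$. For holomorphic $Q$ they were constructed in \cite{B2} from isomonodromic deformations of pencils of connections $\nabla-\e^{-1}\Phi$. The thesis of Zikidis \cite{Z} extends the construction of the non-linear connections to the irregular setting. A second approach, through opers with apparent singularities, was proposed in \cite{B3} and carried out for poles of odd order on $\bP^1$ by Dunajski and Moy \cite{DMo} and by Moy \cite{Moy}. Alexandrov and Pioline \cite{AP} express $W$ through solutions of integral equations.

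Closed formulae for $W$ were obtained by Bridgeland and Masoero \cite{BM} for Painlev\'e I, and by Bridgeland and Del Monte \cite{BDM} for Painlev\'e II and III$_3$. In these three examples $M$ has dimension $2$, the function $W$ is regular along the zero section of $T_M$, and its first derivatives there have a potential $S$ which is the logarithm of a discriminant-like expression.

Our aim is to find what becomes of these statements for arbitrary genus and pole orders. The formula for $W$ extends to all cases. If $Q$ has no simple poles it reads
\begin{equation}\label{main}
W=\frac1{48}\sum_{Q(a)=0}\frac{\tr\big(\Phi\,[\nabla_x\Phi,\nabla_x^2\Phi]\big)(a)}{Q_x(a)^2},
\end{equation}
where $x$ is any local co-ordinate at $a$. Each simple pole contributes one further local term. Regularity along the zero section does not extend. We determine the polar set of $W$ and list the cases in which the zero section is regular. For example, the Joyce structures of \cite{B2} are singular at every point of the zero section, so that they have no linear Joyce connection. In the regular cases we compute $S$, and we find a relation to a Bergman tau function, of the kind suggested in \cite[Section 3.2]{BDM}.

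Three things are left open. We do not study the Joyce structure tau functions which also appear in \cite{BDM}. In the presence of simple poles we give flat co-ordinates only for one choice of the local exponents. Finally, if some pole order is $6,10,14,\dots$, our formula for $W$ and our theorem on its poles still apply, but the construction does not single out a zero section.

Several ingredients come from elsewhere. The passage from pencils to local systems on the spectral curve is the extended spectral correspondence of \cite{B2}; compare also \cite{HH}. Differentiating at a fixed value of the flat co-ordinate is the method of Kokotov and Korotkin \cite{KK}. The uniqueness argument of Proposition \ref{lax} is modelled on the theory of Baker--Akhiezer functions \cite{Kr}. That the derivatives of $W$ should be the first coefficients in the expansion of the twistor lines is a standard idea \cite{DMa}.

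\subsection*{Plan of the paper}
Section \ref{sec:ex} checks \eqref{main} against the examples of \cite{BDM}, and Section \ref{sec:res} states our results. Section \ref{sec:loc} sets up the tools. In Section \ref{sec:flows} we construct the flows and prove the formula for $W$. Section \ref{sec:poles} treats the poles and Section \ref{sec:zero} the zero section. In Section \ref{sec:opers} we show that the approach through opers can give a different structure once $\dim M>2$.

\section{The Painlev\'e examples}\label{sec:ex}

Consider a pencil of the form
\begin{equation}\label{ex}
\nabla=d-\begin{pmatrix}r&0\\0&-r\end{pmatrix}dx,\qquad \Phi=\begin{pmatrix}\varpi&b(x)\\c(x)&-\varpi\end{pmatrix}dx,\qquad Q=\varpi^2+bc,
\end{equation}
with $r,\varpi$ constant. The numerator in \eqref{main} is $2\varpi(b_1c_2-b_2c_1)$, where $b_j=(\partial_x-2r)^jb$ and $c_j=(\partial_x+2r)^jc$.

The Painlev\'e III$_3$ pencil of \cite{BDM}, written in a logarithmic co-ordinate, has $\varpi=pq$, $b=1-qe^{-x}$, $c=te^x-q^{-1}$ and $Q=te^x+H+e^{-x}$. At both zeros of $Q$ we have $Q_x^2=H^2-4t$ and
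\[
b_1c_2-b_2c_1=16r^3q^{-1}+2(1+2r)^3tq+2r(1+2r)(1+4r)H.
\]
So \eqref{main} gives
\[
W=\frac{pq}{6(H^2-4t)}\big(tq+(H+6tq)r+(6H+12tq)r^2+8p^2q^2r^3\big).
\]

After the gauge transformation $\psi_2\mapsto\psi_2+(x+q)\psi_1$, the Painlev\'e II pencil has $\varpi=p$, $b=x-q$ and $Q=x^4+tx^2+2H$. Here
\[
b_1c_2-b_2c_1=c_{xx}+r(8c_x-2bc_{xx})+12r^2(c-bc_x)-16r^3bc,
\]
and $bc=-p^2$ at the zeros. The sum $(t^2-8H)\sum_a a^j/Q_x(a)^2$ equals $-t/4H$ for $j=0$, equals $1$ for $j=2$, and vanishes for odd $j$. Hence
\[
W=\frac{p}{48H(t^2-8H)}\big(-tq-2r(2t^2+3q^2t-12H)+12r^2q(4H-t^2-q^2t)-8r^3p^2t\big).
\]
These are the formulae of \cite[Theorems 3.1 and 3.2]{BDM}.

\section{Statement of results}\label{sec:res}

\subsection{Quadratic differentials and Joyce structures}
Fix a genus $g\ge0$ and pole orders $m=(m_1,\dots,m_l)$ with $l\geq 0$ and $m_i\in\{1,3,4,5,\dots\}$. Let $M$ be the space of pairs $(C,Q)$, where $C$ has genus $g$ and $Q$ has simple zeros, poles $x_i$ of orders $m_i$, and zero residues. (In \cite{BDM} a simple pole is recorded as $m_i=2$.) We assume that $M$ is non-empty and that
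\[
d=3g-3+\sum_i\lceil m_i/2\rceil\ge1 .
\]
Let $\pi\colon\Sigma\to C$ be the spectral curve, $\sigma$ its involution, and $\lambda=\sqrt Q$. Write $R\subset \Sigma$ for the set of points over the zeros of $Q$, $T$ for the set of points over its simple poles, and $P$ for the set of poles of $\lambda$. An odd $m_i\geq3$ gives one pole of $\lambda$ of order $k=m_i-1$, and an even $m_i$ gives two of order $k=m_i/2$.

The periods $z_i$ of $\lambda$ along a basis $\gamma_1,\dots,\gamma_{2d}$ of $H_1(\Sigma,\mathbb{Q})^-$ are local co-ordinates on the orbifold $M$, whose tangent space is thus $H^1(\Sigma,\C)^-$; see \cite{BS}, \cite[Section 3]{B2} and \cite[Section 4.1]{BDM}. Let $\theta_i$ be the corresponding fibre co-ordinates on $T_M$, and put $\eta_{pq}=2\pi i\,(\gamma_p\cdot\gamma_q)$. A Joyce structure is given by flows
\begin{equation}\label{flows}
\frac{\partial}{\partial z_i}+\frac1\e\frac{\partial}{\partial\theta_i}+\sum_{p,q}\eta_{pq}\frac{\partial^2W}{\partial\theta_i\partial\theta_p}\frac{\partial}{\partial\theta_q},
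\end{equation}
where $W$ satisfies the heavenly equations
\begin{equation}\label{heaven}
\frac{\partial^2W}{\partial\theta_i\partial z_j}-\frac{\partial^2W}{\partial\theta_j\partial z_i}=\sum_{p,q}\eta_{pq}\frac{\partial^2W}{\partial\theta_i\partial\theta_p}\frac{\partial^2W}{\partial\theta_j\partial\theta_q}.
\end{equation}
One also requires that $W$ is odd in $\theta$ and homogeneous of degree $-1$ in $z$, and that the flows are invariant under translating $\theta$ by classes taking values in $2\pi i\Z$ on $H_1(\Sigma\setminus P,\Z)^-$. We call a point \emph{regular} if the vector fields \eqref{flows} are holomorphic near it, and \emph{singular} otherwise.

\subsection{Local systems and pencils}\label{sec:def}
Near each point of $R$, $T$ or $P$ choose a co-ordinate $\zeta$ on $\Sigma$ with
\[
\lambda=d(\zeta^3),\qquad \lambda=d\zeta,\qquad \lambda=d(\zeta^{1-k})
\]
respectively. At points of $R\cup T$ we have $\sigma^*\zeta=-\zeta$.

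Let $X^\#\to M$ be the space parameterising the following data:
\begin{itemize}
\item a rank one local system $N$ on $\Sigma\setminus P$, with monodromy $(-1)^k$ around a pole of order $k$;
\item an isomorphism $N\otimes\sigma^*N\cong\C$;
\item for each $a\in R\cup T$, a vector $e_a\in N_a$ with $e_a\otimes e_a=1$.
\end{itemize}
We write the monodromy of $N$ along $\gamma_i$ as $e^{-2\theta_i}$. This defines the $\theta_i$ up to additive constants, and $(z_i,\theta_j)$ are local co-ordinates on $X^\#$. A bar denotes pull-back by $\sigma$. If $u$ is a meromorphic section of $N\otimes\cO$, then $u\bar u$ is a $\sigma$-invariant function. We always expand $u$ in a flat frame, using the frame $e_a$ at $a\in R\cup T$, and we write $u^0_a$ for the coefficient of $\zeta^0$ there.

Fix a constant $\mu_a\in\C$ for each $a\in T$, labelling the simple poles if these constants differ, and put $\mu_a=\half$ for $a\in R$. A section $u$, holomorphic away from $R\cup T\cup P$, is called \emph{admissible} if
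\begin{equation}\label{adm}
u=\frac1{6\zeta^3}+O(\zeta^{-1})\ \text{ at }R,\qquad u=\frac{\mu_a}{\zeta}+O(1)\ \text{ at }a\in T,\qquad u=O(\zeta^{k/2})\ \text{ at }P.
\end{equation}
Such a section defines a pencil $\nabla_\e=\nabla-\e^{-1}\Phi$ of projective connections on $C$. Locally, in a flat frame $n$ of $N$ with $n\bar n=1$, we take the rank two bundle $\pi_*\cO_\Sigma$ and set
\begin{equation}\label{pencil}
\nabla f=df+u\lambda\bar f,\qquad \Phi f=\lambda f.
\end{equation}
A change of frame multiplies $u$ by $e^{2c}$, with $c=-\bar c$ locally constant, and we then multiply $f$ by $e^c$.

We shall see in Section \ref{sec:local} that the first condition in \eqref{adm} says that the pencil is holomorphic at the zeros of $Q$, and that the pencils of \cite{B2} and \cite{BDM} are of this form. At a simple pole the eigenvalues of the monodromy have ratio $-e^{2\pi i\mu_a}$, so that $\mu_a=-\half$ gives unipotent monodromy.

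Let $\cF$ be the line bundle on $\Sigma$ whose local sections are the sections of $N\otimes\cO$ which are $O(\zeta^{-1})$ at $R$, holomorphic at $T$, and $O(\zeta^{k/2})$ at $P$. Multiplication by $\lambda$ gives $\cF\otimes\sigma^*\cF\cong K_\Sigma$, so $\cF$ has degree $g(\Sigma)-1$. The \emph{theta divisor} is
\[
\cD=\{N\in X^\#: H^0(\Sigma,\cF)\ne0\}.
\]

\subsection{The Pleba\'nski function and its poles}

\begin{thm}\label{A}
Let $g$, $m$ and the constants $\mu_a$ for $a\in T$ be arbitrary.
\begin{itemize}
\item[(i)] The set $\cD$ is a hypersurface containing no component of a fibre of $X^\#\to M$. Each point of $X^\#\setminus\cD$ has exactly one admissible section $u$.
\item[(ii)] The function
\begin{equation}\label{W}
W=\frac14\sum_{a\in R\cup T}\mu_au^0_a=\frac1{48}\sum_{Q(a)=0}\frac{\tr\big(\Phi[\nabla_x\Phi,\nabla_x^2\Phi]\big)(a)}{Q_x(a)^2}+\frac14\sum_{a\in T}\mu_au_a^0
\end{equation}
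is meromorphic on $X^\#$ and holomorphic off $\cD$. It satisfies \eqref{heaven}, and the flows \eqref{flows} preserve the generalised monodromy of $\nabla_\e$.
\item[(iii)] The function $W$ is homogeneous of degree $-1$ in $z$, and changes sign under $N\mapsto\sigma^*N$.
\end{itemize}
\end{thm}

Call $(g,m)$ \emph{exceptional} if it is $(2,\emptyset)$, $(1,(1,1))$ or $(1,(4))$. These three cases are double covers of cases of genus $0$, to which they are reduced in Section \ref{sec:exc}.

\begin{thm}\label{B}
Suppose that $d\ge2$ and that $(g,m)$ is not exceptional. Then the set of singular points is exactly $\cD$. In particular $\cD$ is the polar set of $W$.
\end{thm}

The introduction of \cite{B2} names two sources of poles, a theta divisor and the wobbly locus. By Theorem \ref{A} the flows have no poles outside the former.

\subsection{Restriction to the zero section}
Suppose now that no $m_i$ is congruent to $2$ modulo $4$. Then every $k$ is even, and the trivial local system with all $e_a=1$ is a point of $X^\#$. We call the resulting section the zero section, and normalise $\theta$ to vanish on it. We obtain a covering map from $T_M$ onto the union of the components of the fibres of $X^\#$ which meet this section. Parallel transport along a path $\delta$ with ends in $R\cup T$ is given in the frames $e_a$ by $\exp(-\theta(\delta-\sigma\delta))$. So this map has the required periodicity, and Theorem \ref{A} gives a meromorphic Joyce structure on $M$.

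\begin{thm}\label{Cthm}
The function $W$ is holomorphic along the zero section in the following cases:
\begin{itemize}
\item[(a)] $g=0$ and $m=(m_1,1,\dots,1)$ with $m_1\in\{3,4,5\}$;
\item[(b)] $g=0$ and $m$ is one of $(7)$, $(8)$, $(3,3)$, $(4,3)$, $(4,4)$;
\item[(c)] $g=0$, $m=(1,1,1,1)$ and $\sum_a\mu_a=0$;
\item[(d)] $g=1$ and $m=(4)$.
\end{itemize}
In every other case, every point of the zero section is singular.
\end{thm}

In the regular cases \cite[Section 3.2]{BDM} defines a local function $S$ on $M$, up to a constant, and the linear Joyce connection $\nabla^J$, by
\[
\frac{\partial S}{\partial z_i}=\frac{\partial W}{\partial\theta_i}\Big|_{\theta=0},\qquad \nabla^J_{\frac{\partial}{\partial z_i}}\frac{\partial}{\partial z_j}=-\sum_{p,q}\eta_{pq}\frac{\partial^3W}{\partial\theta_i\partial\theta_j\partial\theta_p}\Big|_{\theta=0}\frac{\partial}{\partial z_q}.
\]
We write the differential as $Q(x)\,dx^2$ in the following normal forms. In case (a),
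\begin{equation}\label{nfa}
Q(x)=Q_\infty(x)+\sum_i\frac{H_i}{x-t_i},\qquad Q_\infty=0,\ 1,\ x\quad\text{for}\quad m_1=3,\ 4,\ 5.
\end{equation}
Here $\sum t_i=0$ and $\sum H_i=1$ if $m_1=3$, while $\sum t_i=\sum H_i=0$ if $m_1=4$. In case (b), $Q(x)$ is one of
\begin{equation}\label{nfb}
x^3+tx+H,\qquad x^4+tx^2+H,\qquad e^{jx+t}+H+e^{-j'x},
\end{equation}
where in the last form $m=(j+2,j'+2)$ and $e^x$ is an affine co-ordinate. In case (c) we take an affine co-ordinate $x$ in which all poles are finite.

\begin{thm}\label{Dthm}
\begin{itemize}
\item[(i)] In case (b) we have $S=-\frac1{24}\sum_{a\in R}\log Q_x(a)$.
\item[(ii)] In cases (a) and (c), write $Q(x)\sim q_a(x-a)^{n_a}$ at $a\in R\cup T$, so that $n_a=\pm1$. Then
\[
S=\sum_{a}\frac{\mu_a^2}{4(n_a+2)}\log q_a-\frac14\sum_{a\ne a'}\mu_a\mu_{a'}\log(a-a'),
\]
the second sum being over ordered pairs. In case (d), $S$ is twice the function obtained for $m=(3,1,1,1)$ with $\mu_a=0$ on $T$.
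\item[(iii)] In case (b), and in case (a) with $\mu_a=-\half$ on $T$, the parameters $(t,H)$ of the normal forms are flat for $\nabla^J$.
\end{itemize}
\end{thm}

For $m=(3,3)$ this recovers \cite[Theorem 3.1(ii),(iii)]{BDM}. For $m=(8)$, Theorem 3.2 of that paper concerns a different component of $X^\#$, owing to the sign chosen in its Remark 4.1. Our $S$ is the discriminant expression found at the end of its Section 7.

\section{Approach via local systems on the spectral curve}\label{sec:loc}

\subsection{Local form at a zero}\label{sec:local}

\begin{lemma}\label{local}
Let $(E,\nabla,\Phi)$ be a rank two bundle with holomorphic connection and trace-free Higgs field near a simple zero $a$ of $Q=\half\tr\Phi^2$. There is an isomorphism $E\cong\pi_*\cO_\Sigma$ under which
\[
\Phi f=\lambda f,\qquad \nabla f=df-\frac{d\zeta}{2\zeta}f+u\lambda\bar f,\qquad u=\frac1{6\zeta^3}+O(\zeta^{-1}).
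\]
Conversely any such $u$ defines a holomorphic connection. Moreover
\begin{equation}\label{wr}
\tr\big(\Phi[\nabla_x\Phi,\nabla_x^2\Phi]\big)(a)=6\,u_a^0\,Q_x(a)^2.
\end{equation}
\end{lemma}

\begin{proof}
By the spectral correspondence $E=\pi_*L$, with $\Phi$ acting as $\lambda$. After trivialising $L$, a meromorphic connection has the form $df+\psi f+\phi\bar f$ for meromorphic $1$-forms $\psi,\phi$. Testing on $f=1$ and $f=\zeta$ shows that it is holomorphic precisely when $\psi+\phi$ and $d\zeta+\zeta(\psi-\phi)$ are $O(\zeta)\,d\zeta$. Then $\psi+d\zeta/2\zeta$ is holomorphic, and can be removed by changing the trivialisation. The two conditions now say that $\phi=d\zeta/2\zeta+O(\zeta)\,d\zeta$, which is the condition on $u=\phi/\lambda$.

Both sides of \eqref{wr} have weight $6$ under a change of the co-ordinate $x$. So we may assume $Q=x\,dx^2$, and rescale $\zeta$ so that $x=\zeta^2$ and $\lambda=\zeta\,dx$. Write $\phi=(\frac1{4x}+b(x)+c(x)\zeta)\,dx$, so that $c(0)=u_a^0$. In the basis $(1,\zeta)$,
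\[
\Phi=\begin{pmatrix}0&x\\1&0\end{pmatrix},\qquad \nabla_x=\partial_x+\begin{pmatrix}b&-cx\\c&-b\end{pmatrix},\qquad \nabla_x\Phi=\begin{pmatrix}-2cx&1+2bx\\-2b&2cx\end{pmatrix}.
\]
At $x=0$ we have $[\Phi,\nabla_x\Phi]=\operatorname{diag}(-1,1)$, and $\nabla_x^2\Phi$ has diagonal entries $(-3c,3c)$. The trace of their product is $6c(0)$.
\end{proof}

The term $d\zeta/2\zeta$ is a scalar on $C$, and is invisible projectively. The lemma shows that a pencil which is holomorphic away from the poles of $Q$ has the form \eqref{pencil}. Here $N=\operatorname{Hom}(\sigma^*L,L)$, with the connection induced by the diagonal part of $\nabla$, and $e_a$ is the identity. This covers the pencils of \cite{B2}.

For the examples \eqref{ex} put $y=\sqrt{Q(x)}$, $f=(y+\varpi)\psi_1+b\psi_2$ and $\beta=2r-b_x/b$, where $\psi_1,\psi_2$ are the components of a section. Then $\nabla f=df+\psi f+\phi\bar f$ with
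\[
\psi-\bar\psi=-\frac{\varpi\beta}{y}\,dx,\qquad \phi=\frac{y_x+(y+\varpi)\beta}{2y}\,dx .
\]
The first form is twice the form $\theta$ of \cite{BDM}, so our co-ordinates $\theta_i$ agree with theirs up to constants. It is holomorphic at $P$, and $\phi/dx$ is bounded there. Since $dx/y$ is holomorphic, $u=\phi/\lambda=O(1/y)$ is admissible.

\subsection{Variations}\label{sec:var}
Call the points of $R\cup T\cup P$ marked. Cover $\Sigma$ by finitely many discs $U_\alpha$, permuted by $\sigma$, so that each marked point lies in the closure of only one disc. For a collection $(F_\alpha)$ write $\bar F_\alpha=\sigma^*F_{\sigma(\alpha)}$. We identify the class of a closed $1$-form having local primitives $F_\alpha$ with the class of the cocycle $F_\alpha-F_\beta$. We also write
\[
F'=dF/\lambda,\qquad\text{so that}\qquad \overline{F'}=-\bar F'.
\]

Choose primitives $w_\alpha=-\bar w_\alpha$ of $\lambda$, and flat frames $n_\alpha$ of $N$ with $n_\alpha\bar n_\alpha=1$ which extend the vectors $e_a$. (The frames are two-valued near a pole of odd order $k$.) On overlaps
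\[
w_\alpha=w_\beta+z_{\alpha\beta},\qquad u_\alpha=e^{2\theta_{\alpha\beta}}u_\beta,\qquad f_\alpha=e^{\theta_{\alpha\beta}}f_\beta,
\]
with $z_{\alpha\beta}$ and $\theta_{\alpha\beta}$ locally constant. Make these choices holomorphically along a curve in $X^\#$ with tangent vector $Y=(\dot z,\dot\theta)$. Then $\dot z_{\alpha\beta}$ and $\dot\theta_{\alpha\beta}$ are anti-invariant cocycles representing $\dot z,\dot\theta\in H^1(\Sigma,\C)^-$. By translating the $w_\alpha$ and rescaling the $n_\alpha$ we can obtain any such representatives.

Let $Y_\alpha$ denote differentiation along the curve at fixed $w_\alpha$, in the frame $n_\alpha$. Near a marked point this is differentiation at fixed $\zeta$. By the chain rule,
\begin{equation}\label{jump}
Y_\alpha u-Y_\beta u=2\dot\theta_{\alpha\beta}\,u-\dot z_{\alpha\beta}\,u',\qquad Y_\alpha f-Y_\beta f=\dot\theta_{\alpha\beta}\,f-\dot z_{\alpha\beta}\,f'.
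\end{equation}
The leading terms in \eqref{adm} do not vary. So for a family of admissible sections, \emph{$Y_\alpha u$ is a section of $\cF$ on $U_\alpha$}.

Let a loop $\gamma$ be divided at points $o_j$ into arcs $[o_{j-1},o_j]\subset U_{\alpha_j}$. For a family of functions $F$, differentiating the integrands and the limits of integration gives
\begin{equation}\label{period}
Y\oint_\gamma F\lambda=\sum_j\int_{o_{j-1}}^{o_j}(Y_{\alpha_j}F)\,\lambda+\sum_j\dot z_{\alpha_j\alpha_{j+1}}F(o_j).
\end{equation}

Put $\langle\xi,\nu\rangle=\frac1{2\pi i}\int_\Sigma\xi\wedge\nu$ for $\xi,\nu\in H^1(\Sigma,\C)$. For anti-invariant classes with periods $\xi_p$ and $\nu_q$ we have
\begin{equation}\label{pair}
\langle\xi,\nu\rangle=-\sum_{p,q}\xi_p\,(\eta^{-1})_{pq}\,\nu_q.
\end{equation}
We use the bilinear relations in the following form. All poles are assumed to be at marked points.

\begin{lemma}\label{rec}
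Let $\omega_\alpha$ be meromorphic $1$-forms on the $U_\alpha$ with $\omega_\alpha-\omega_\beta=\sum_j\xi^j_{\alpha\beta}\,\nu^j$. Here the $\xi^j$ are locally constant cocycles, and the $\nu^j$ are meromorphic $1$-forms on $\Sigma$ without residues. Then the sum of the residues of the $\omega_\alpha$ is $\sum_j\langle\xi^j,[\nu^j]\rangle$.
\end{lemma}

\begin{proof}
Write $\xi^j_{\alpha\beta}=\varphi^j_\alpha-\varphi^j_\beta$, with $\varphi^j_\alpha$ smooth and zero near the marked points. The forms $\omega_\alpha-\sum\varphi^j_\alpha\nu^j$ glue to a global form with derivative $-\sum d\varphi^j\wedge\nu^j$. Apply Stokes' theorem on the complement of small discs about the marked points.
\end{proof}

\subsection{Proof of Theorem \ref{A}(i)}\label{sec:exist}
Local admissible sections form a torsor over $\cF$, and $\chi(\cF)=0$. So there is exactly one global admissible section when $H^0(\cF)=0$. Locally on $X^\#$ the cohomology of $\cF$ is computed by a square matrix $\delta$ of holomorphic functions, and $\cD=\{\det\delta=0\}$. The class of the torsor is a section of $\operatorname{coker}\delta$, which is killed by $\det\delta$. Hence $(\det\delta)\,u$ extends holomorphically.

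Suppose that $\cD$ contains a non-empty open subset of a fibre. After shrinking it we can choose a holomorphic family of non-zero sections $s\in H^0(\cF)$. For $Y=(0,\xi)$ the forms $(Y_\alpha s)\bar s\lambda$ are holomorphic, with differences $2\xi_{\alpha\beta}\,s\bar s\lambda$. By Lemma \ref{rec} the class $[s\bar s\lambda]$ is orthogonal to $H^1(\Sigma,\C)^-$. This is impossible, because $s\bar s\lambda$ is a non-zero anti-invariant holomorphic form. \qed

\section{Isomonodromic flows and the Pleba\'nski function}\label{sec:flows}

In this section we work on $X^\#\setminus\cD$ and complete the proof of Theorem \ref{A}. The two expressions in \eqref{W} agree by Lemma \ref{local}, and $W$ is meromorphic by Section \ref{sec:exist}. Part (iii) follows from the uniqueness of $u$: rescaling $\lambda$ leaves $u\lambda$ unchanged, and $-\bar u$ is admissible for $\sigma^*N$.

\subsection{The differential of $W$}
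Put $\ell(s)=\sum_{a\in R\cup T}\mu_as^0_a$, so that $W=\frac14\ell(u)$. If $s$ is a local section of $\cF$, then by \eqref{adm} the form $s\bar u\lambda$ is holomorphic away from $R\cup T$, and
\begin{equation}\label{res}
\Res_a(s\bar u\lambda)=-\mu_as_a^0\qquad(a\in R\cup T).
\end{equation}
The forms $u\bar u\lambda$ and $\bar u\,du-\half d(u\bar u)$ are anti-invariant, and their poles lie at fixed points of $\sigma$. They therefore have no residues, and we can define
\[
A=\half[u\bar u\lambda],\qquad B=\tfrac14[\bar u\,du]\qquad\text{in }H^1(\Sigma,\C)^-.
\]

\begin{prop}\label{dW}
We have $dW=\langle dz,B\rangle-\langle d\theta,A\rangle$. Equivalently, the periods of $A$ and $B$ are
\begin{equation}\label{AB}
A_q=-\sum_p\eta_{pq}\frac{\partial W}{\partial\theta_p},\qquad B_q=\sum_p\eta_{pq}\frac{\partial W}{\partial z_p}.
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{rec} to $\omega_\alpha=(Y_\alpha u)\bar u\lambda$. By \eqref{res} the sum of the residues is $-4Y(W)$. By \eqref{jump} it is also $4\langle\dot\theta,A\rangle-4\langle\dot z,B\rangle$. Now use \eqref{pair}.
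\end{proof}

\subsection{The flows}
Fix $\xi\in H^1(\Sigma,\C)^-$, represented by an anti-invariant cocycle $\xi_{\alpha\beta}$. Consider the tangent vectors
\[
v=(0,\xi),\qquad h=(\xi,-v(A)).
\]
By \eqref{AB}, when $\xi=\partial/\partial z_i$ the vector field \eqref{flows} is $h+\e^{-1}v$. Use the cocycles $(0,\xi_{\alpha\beta})$ for $v$, and define $\rho_\alpha$ and $\chi_\alpha$ by
\[
\rho_\alpha=\half v_\alpha u,\qquad \chi_\alpha'=-(\rho_\alpha\bar u+u\bar\rho_\alpha)=-\half v(u\bar u),\qquad\bar\chi_\alpha=-\chi_\alpha.
\]
Then $\rho_\alpha-\rho_\beta=\xi_{\alpha\beta}u$ and $\bar\rho_\alpha-\bar\rho_\beta=-\xi_{\alpha\beta}\bar u$. The cocycle $\kappa_{\alpha\beta}=\chi_\alpha-\chi_\beta$ represents $-v(A)$, so we may use the cocycles $(\xi_{\alpha\beta},\kappa_{\alpha\beta})$ for $h$.

\begin{prop}\label{lax}
We have $h_\alpha u=2\chi_\alpha u-\rho_\alpha'$.
\end{prop}

\begin{proof}
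On overlaps both sides jump by $2\kappa_{\alpha\beta}u-\xi_{\alpha\beta}u'$, so their difference is globally defined. Since $H^0(\cF)=0$, it suffices to show that $2\chi u-\rho'$ is a section of $\cF$ near each marked point.

At $P$ this holds because $\chi$ is holomorphic, and $\rho'$ vanishes to higher order than $\zeta^{k/2}$. At $T$ the function $\chi'$ is even with at most a simple pole, hence holomorphic. So the odd function $\chi$ vanishes there, and $\chi u$ and $\rho'$ are holomorphic.

At $R$ write $u=\frac16\zeta^{-3}+u_{-1}\zeta^{-1}+\cdots$ and $\rho=\rho_{-1}\zeta^{-1}+\rho_0+\rho_1\zeta+\cdots$. Then
\[
\chi'=\tfrac13\rho_{-1}\zeta^{-4}+(\tfrac13\rho_1+2\rho_{-1}u_{-1})\zeta^{-2}+O(1).
\]
Integrating against $\lambda=3\zeta^2d\zeta$ gives
\begin{equation}\label{chi}
\chi=-\rho_{-1}\zeta^{-1}+(\rho_1+6\rho_{-1}u_{-1})\zeta+O(\zeta^3).
\end{equation}
So $2\chi u$ and $\rho'$ both equal $-\frac13\rho_{-1}\zeta^{-4}+\frac13\rho_1\zeta^{-2}+O(\zeta^{-1})$, as required.
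\end{proof}

\begin{prop}
The vector $Y=h+\e^{-1}v$ preserves the generalised monodromy of $\nabla_\e$.
\end{prop}

\begin{proof}
Flat sections of $\nabla_\e$ satisfy $f'=\e^{-1}f-u\bar f$, and so also $\bar f'=-\e^{-1}\bar f+\bar uf$. We add the deformation equation
\begin{equation}\label{def}
Y_\alpha f=\chi_\alpha f+\rho_\alpha\bar f.
\end{equation}
It is consistent on overlaps, since \eqref{jump} gives
\[
Y_\alpha f-Y_\beta f=(\kappa_{\alpha\beta}+\e^{-1}\xi_{\alpha\beta})f-\xi_{\alpha\beta}f'=\kappa_{\alpha\beta}f+\xi_{\alpha\beta}u\bar f.
\]
It is compatible with the first equation, because
\[
(\chi f+\rho\bar f)'-Y(\e^{-1}f-u\bar f)=(\chi'+\rho\bar u+u\bar\rho)f+(Yu-2\e^{-1}\rho-2\chi u+\rho')\bar f,
\]
which vanishes by Proposition \ref{lax}. Thus $\nabla_\e$ extends to a flat projective connection in the direction $Y$, and its monodromy is constant.

The operator on the right of \eqref{def} is holomorphic at every marked point. At $R$ this follows from \eqref{chi}, and at a pole of odd order $k$ it holds in the variable $\zeta^{1/2}$. So near each pole the deformation is a holomorphic gauge transformation, and the Stokes data are constant as well.
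\end{proof}

\subsection{The heavenly equations}
By Proposition \ref{lax},
\[
h_\alpha(\half u\bar u)+v_\alpha(\tfrac14\bar uu')=\half(u\bar\rho_\alpha'-\rho_\alpha'\bar u)+\half(\bar\rho_\alpha u'+\bar u\rho_\alpha')=\half(u\bar\rho_\alpha)'.
\]
By \eqref{period}, the period of $h(A)+v(B)$ along $\gamma$ is therefore
\[
\half\sum_j\big(u\,(\bar\rho_{\alpha_j}-\bar\rho_{\alpha_{j+1}})+\xi_{\alpha_j\alpha_{j+1}}u\bar u\big)(o_j)=0.
\]
Take $\xi=\partial/\partial z_i$ and use \eqref{AB}. We obtain $h(\partial W/\partial\theta_j)=\partial^2W/\partial\theta_i\partial z_j$, which is \eqref{heaven}. This completes the proof of Theorem \ref{A}. \qed

\section{Poles of the Pleba\'nski function}\label{sec:poles}

\subsection{An obstruction to regularity}
Call a point of $\cD$ \emph{obstructed} if there are $s\in H^0(\cF)$ and $\omega\in H^0(K_\Sigma)^-$ with
\[
\sum_{a\in R}\Res_a(s\omega)\neq0,
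\]
the residues being taken in the frames $e_a$. This condition does not involve the $\mu_a$.

\begin{lemma}\label{obs}
At a regular point we have $\ell(s)=0$ for all $s\in H^0(\cF)$. Every obstructed point is singular.
\end{lemma}

\begin{proof}
Near a regular point the derivatives $\partial A/\partial\theta_i$ are holomorphic by \eqref{AB}, so the restriction of $A$ to the fibre is holomorphic. Take a disc in the fibre, with co-ordinate $\tau$, centred at the given point and otherwise disjoint from $\cD$. The admissible section $u_\tau$ is meromorphic in $\tau$. If it had a pole of order $j>0$, then $s=\lim\tau^ju_\tau$ would be a non-zero section of $\cF$, and
\[
\lim_{\tau\to0}\tau^{2j}A=\half[s\bar s\lambda]\ne0,
\]
a contradiction. So there is an admissible section $u$ at $\tau=0$. The first claim now follows from \eqref{res} and the residue theorem.

Adding a small $\omega\in H^0(K_\Sigma)^-$ to the connection on $N\otimes\cO$ gives a nearby point, again regular, with the same bundle $\cF$. In the new flat frame at $a$ the section $s$ becomes $s\exp(\int_a\omega)$. This changes $\ell(s)$ by $\half\sum_{a\in R}\Res_a(s\omega)$, which must therefore vanish.
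\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let $V$ be the vector space of anti-invariant meromorphic functions $F$ on $\Sigma$ for which $F^2\lambda$ is holomorphic. Here $F\lambda$ is the pull-back of a $1$-form on $C$, and the condition says that the square of this form has poles only at the $x_i$, of orders at most $\lceil m_i/2\rceil$. Thus
\begin{equation}\label{V}
V\cong H^0\Big(C,\,K_C\big(\textstyle\sum_i\lfloor\frac{m_i+1}4\rfloor\,x_i\big)\Big).
\end{equation}
The products $F_1F_2\lambda$ with $F_1,F_2\in V$ lie in $H^0(K_\Sigma)^-$, which has dimension $d$. Taking a basis of $V$ with distinct orders of vanishing at some point shows that
\begin{equation}\label{hopf}
2\dim V-1\le d.
\end{equation}

The singular set is closed, and is contained in $\cD$ by Theorem \ref{A}. So Theorem \ref{B} follows from Lemma \ref{obs} and the next result.

\begin{prop}\label{dense}
If $d\geq2$ and $(g,m)$ is not exceptional, then obstructed points are dense in the intersection of $\cD$ with each fibre of $X^\#\to M$.
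\end{prop}

\begin{proof}
The map $N\mapsto\cF$ takes each component of the fibre submersively onto a translate of the Prym variety, which has dimension $d$. The set $\cD$ is the inverse image of a divisor in this translate. It is therefore enough to show that the bundles $\cF$ at unobstructed points of $\cD$ lie in a constructible set of dimension less than $d-1$.

Take such a point and a non-zero $s\in H^0(\cF)$. Invariant holomorphic forms vanish on $R$, so $\sum_{a\in R}\Res_a(s\omega)=0$ for all $\omega\in H^0(K_\Sigma)$. By Serre duality there is a meromorphic function $F$ with the same polar parts as $s$ at $R$, and no other poles. These polar parts are odd, so we may take $F$ to be anti-invariant. The function $s\bar s+F^2$ is invariant, with at most simple poles at $R$. It is therefore holomorphic, hence constant. After rescaling $s$ we have
\[
s\bar s\lambda=(c-F^2)\lambda,\qquad c\in\{0,1\}.
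\]
The divisor of $s$ as a section of $\cF$ is contained in the divisor of this non-zero holomorphic form. So the form, taken up to scale, determines $\cF$ up to finitely many choices.

If $c=0$ then $F\in V$. By \eqref{hopf} these bundles form a set of dimension at most $\dim V-1\leq\half(d-1)<d-1$.

If $c=1$ then $F=\pm1+O(\zeta^k)$ at each point of $P$. This is impossible at a fixed point of $\sigma$, so $Q$ has no pole of odd order $\geq3$. If $F_1,F_2$ are two such functions with the same signs, then $(F_1-F_2)\lambda$ is the pull-back of a holomorphic form on $C$. So these bundles form a set of dimension at most $g$. The inequality $g\ge d-1$ reads $2g+\sum\lceil m_i/2\rceil\le4$. Its solutions with $d\ge2$ and with no pole of odd order $\ge3$ are precisely the three exceptional cases.
\end{proof}

\subsection{The exceptional cases}\label{sec:exc}
In each exceptional case $Q$ is invariant under a hyperelliptic involution of $C$. This is standard in genus $2$. For $(1,(1,1))$, translate the poles to a pair of opposite points. For $(1,(4))$, write $Q=(c_0\wp^2+c_1\wp_x+c_2\wp+c_3)\,dx^2$ and note that the residue vanishes exactly when $c_1=0$.

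Thus $Q$ is pulled back from a differential on $\bP^1$ with six simple poles, five simple poles, or poles of orders $(3,1,1,1)$ respectively. The value of $d$ is the same for the two differentials. The cover $C\to\bP^1$ is branched only at simple poles, so the map of spectral curves is an unramified double cover. Pull-back is injective on anti-invariant cohomology, and so gives a local isomorphism between the two spaces $X^\#$, compatible with the zero sections.

Pull-back takes obstructed points to obstructed points, since the sum of residues is doubled. If we set $\mu_a=0$ at the branch points of $C\to\bP^1$, it also preserves admissible sections. By \eqref{W} the Pleba\'nski function for $(g,m)$ is then twice that of the quotient.

\section{Behaviour on the zero section}\label{sec:zero}

\subsection{Proof of Theorem \ref{Cthm}}
On the zero section $H^0(\cF)$ is the space of functions $s$ with $s^2\lambda$ holomorphic. Its anti-invariant part is $V$. An invariant $s$ has no poles, so the invariant part is $\C$ if $P=\emptyset$, and is zero otherwise. By \eqref{V} we have $H^0(\cF)=0$ exactly when $g=0$ and $\sum\lfloor(m_i+1)/4\rfloor=1$. This is case (a), and $W$ is then holomorphic by Theorem \ref{A}. In all other cases the zero section lies in $\cD$.

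Suppose that $d\geq2$ and that we are not in case (a). If $(g,m)$ is not exceptional, each point of the zero section is a limit of obstructed points by Proposition \ref{dense}, and so is singular. By Section \ref{sec:exc} the same then holds for $(2,\emptyset)$ and $(1,(1,1))$, whereas (d) reduces to an instance of (a).

Now let $d=1$. The space $M$ is empty for $(1,(1))$, so $g=0$ and $\Sigma$ has genus $1$. The remaining cases are (b) and $m=(1,1,1,1)$. Near the zero section, $\cD$ is the locus where $\cF$ is trivial, that is, where $\theta=[\omega]$ with $\omega$ holomorphic. The first direct image of the Poincar\'e bundle of an elliptic curve is the structure sheaf of a reduced point. So in Section \ref{sec:exist} we have $\operatorname{coker}\delta\cong\cO_\cD$ with $\cD$ reduced. It follows that $u$, and hence $W$, extends holomorphically provided that each of these points has an admissible section.

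At the point $\theta=[\omega]$, sections have the form $e^{2F_\alpha}\phi/\lambda$. Here $F_\alpha=-\bar F_\alpha$ are local primitives of $\omega$, and $\phi$ is a $1$-form on $\Sigma$. Write $\lambda=y\,dx$ and put
\begin{equation}\label{phi0}
\phi_0=dG,\qquad G=\tfrac14\log Q(x)\ \text{ in case (b)},\qquad G=\half\sum_{a\in R\cup T}\mu_a\log(x-a)\ \text{ in cases (a), (c)}.
\end{equation}
This form is invariant, has residue $\mu_a$ at $a\in R\cup T$, and has at most simple poles at $P$. In case (c) it has no pole over $x=\infty$, because $\sum\mu_a=0$. At $R$ we have $e^{2F}(\phi_0-\omega)=d\zeta/2\zeta+O(\zeta)\,d\zeta$, and at $P$ we have $k-1\geq k/2$. So $\phi=\phi_0-\omega$ gives an admissible section in cases (b) and (c).

Finally, if $m=(1,1,1,1)$ and $\sum\mu_a\neq0$, then $\ell(1)\ne0$, and the zero section is singular by Lemma \ref{obs}. \qed

\subsection{The function $S$}
In cases (a)--(c) the family $u$ is holomorphic near the zero section. We claim that $u=\phi_0/\lambda$ on it. Indeed $\phi_0/\lambda$ is admissible, and $\bar u=-u$ by the symmetry $N\mapsto\sigma^*N$. So $u-\phi_0/\lambda$ lies in $V$, which is zero in cases (a) and (c).

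In case (b) the space $V$ is spanned by $1/y$, so $u\,dx=dy/2y^2+c\,dx/y$ for some $c\in\C$. The forms $(v_\alpha u)\,dx$ are holomorphic, with differences $2\xi_{\alpha\beta}\,u\,dx$. Lemma \ref{rec} gives $[u\,dx]=0$. As $dx/y$ is holomorphic, $c=0$.

\begin{proof}[Proof of Theorem \ref{Dthm}(i),(ii)]
Proposition \ref{dW} gives
\begin{equation}\label{dS}
dS(\xi)=-\langle\xi,A\rangle=\half\langle\xi,[\phi_0^2/\lambda]\rangle .
\end{equation}
At each marked point write $G=\mu_a\log\zeta+G_a+O(\zeta)$, where for $a\in P$ this defines the constant $\mu_a$. Let $Y=(\xi,0)$. The branches of $G$ differ by constants which do not depend on the point of $M$, so $Y_\alpha G$ is a holomorphic function on $U_\alpha$. The forms $(Y_\alpha G)\phi_0$ have residues $\mu_aY(G_a)$ and differences $-\xi_{\alpha\beta}\,\phi_0^2/\lambda$. By Lemma \ref{rec} and \eqref{dS},
\[
S=-\half\sum_a\mu_aG_a .
\]

For $a\in P$ the quantity $G_a$ is locally constant on $M$. When $x$ is an affine co-ordinate this is because $Q(x)$ has leading coefficient $1$ at infinity. In the exponential cases it is because $y$ is asymptotic to a fixed multiple of $\int\lambda$.

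For $a\in R\cup T$, the definition of $\zeta$ gives $x-a\sim\mathrm{const}\cdot q_a^{-1/(n_a+2)}\zeta^2$. So, up to constants, $G_a=\frac16\log Q_x(a)$ in case (b), and
\[
G_a=\half\sum_{a'\neq a}\mu_{a'}\log(a-a')-\frac{\mu_a}{2(n_a+2)}\log q_a
\]
in cases (a) and (c). This gives the stated formulae. Case (d) follows from Section \ref{sec:exc}.
\end{proof}

\begin{remark}
Suppose that $x$ is an affine co-ordinate and $\phi_0=dy/2y$. This holds for $m=(7)$ and $(8)$, and in case (a) with $\mu_a=-\half$ on $T$. Let $w=\int\lambda$. Integration by parts turns \eqref{dS} into
\[
dS(\xi)=\tfrac14\big\langle\xi,[\{w,x\}\,dx/y]\big\rangle,
\]
where $\{w,x\}$ is the Schwarzian derivative. Up to a constant factor, this is the equation which defines the logarithm of the Bergman tau function $\tau_+$ of the pair $(\bP^1,Q)$; compare \cite{BK,KZ}.
\end{remark}

\subsection{The linear Joyce connection}

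\begin{proof}[Proof of Theorem \ref{Dthm}(iii)]
In these cases $\phi_0=dy/2y$. Let a dot denote differentiation at fixed $x$ along a straight line in the parameters $(t,H)$. Put $\omega=\dot y\,dx$, so that $\dot z=[\omega]$. By \eqref{AB}, the line is a geodesic for the torsion-free connection $\nabla^J$ precisely when
\begin{equation}\label{geo}
[\ddot y\,dx]+\frac{d^2}{d\tau^2}\Big|_{\tau=0}A(z,\tau\dot z)=0 .
\end{equation}

Write the local anti-invariant primitives of $\omega$ as $F=\varrho y$, so that $\dot Q=\varrho Q_x+2\varrho_xQ$. At the point $\theta=\tau\dot z$ we can expand
\[
u=e^{2\tau F}\,\big(\phi_0-\tau\omega+\tau\phi_1+\tau^2\phi_2+\cdots\big)/\lambda .
\]
The $\phi_j$ are meromorphic forms on $\Sigma$ with $\sigma^*\phi_j=(-1)^j\phi_j$. By \eqref{adm}, $\phi_1$ and $\phi_2$ vanish on $R$ and have poles only at $P\cup T$. Near $P\cup T$ the coefficients of $\tau$ and $\tau^2$ in $u$ must be sections of $\cF$. These coefficients are
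\[
\frac{\phi_1}\lambda-\varrho_x\qquad\text{and}\qquad\frac{\phi_2+2F\phi_1-J\,dx}{\lambda},\qquad\text{where }J=\half\varrho^2Q_x+2\varrho\varrho_xQ .
\]
With a suitable choice of primitives, the local behaviour is as follows.
\begin{itemize}
\item For $m=(7)$ we have $\varrho=\dot t/x+O(x^{-2})$, and for $m=(8)$ we have $\varrho=\dot t/2x+O(x^{-2})$. In both cases $J=O(1)$; for $m=(8)$ the terms of order $x$ cancel.
\item In the exponential cases, $\varrho=\dot t/j+O(1/Q)$ and $J=\dot t^2e^{jx+t}/2j+O(1)$ at $e^x=\infty$. At $e^x=0$ we have $\varrho=O(1/Q)$ and $J=O(1)$.
\item In case (a) the form $\omega$ is holomorphic at $P$. At $x=t_i$ we have
\[
\varrho=-\dot t_i+\frac{\dot H_i}{H_i}(x-t_i)+\cdots,\qquad J=-\frac{H_i\dot t_i^2}{2(x-t_i)^2}-\frac{\dot t_i\dot H_i}{x-t_i}+O(1).
\]
\end{itemize}
In each case $\varrho_x$ is a local section of $\cF$. So $\phi_1/\lambda$ is a global invariant section of $\cF$, and vanishes because $P\ne\emptyset$. The second coefficient then determines $\phi_2/\lambda$ up to an element of $V$. We find $\phi_2=K(x)\,dx$, where up to an additive constant
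\[
K=0,\qquad K=\frac{\dot t^2}{2j}e^{jx+t},\qquad K=-\sum_i\Big(\frac{H_i\dot t_i^2}{2(x-t_i)^2}+\frac{\dot t_i\dot H_i}{x-t_i}\Big)
\]
respectively. In all three cases $K_x=\half\ddot Q=\dot y^2+y\ddot y$. Therefore
\[
\frac{d^2A}{d\tau^2}\Big|_{\tau=0}=\Big[\frac{\omega^2-2\phi_0\phi_2}\lambda\Big]=\Big[\frac{\dot y^2\,dx}y-\frac{K\,dy}{y^2}\Big]=\Big[\frac{\dot y^2-K_x}y\,dx\Big]=-[\ddot y\,dx],
\]
which is \eqref{geo}.
\end{proof}

\section{Comparison with opers}\label{sec:opers}

Let $g=0$ and $m=(2n+5)$. Dunajski and Moy \cite{DMo} construct flows of the form \eqref{flows} from opers with $n$ apparent singularities; see also \cite{Moy}. In the notation of \cite[Section 4.2]{BDM}, the parameters are the coefficients $t$ of $x^n,\dots,x^{2n-1}$ in $Q$, points $(q_i,p_i)\in\Sigma$, and numbers $r_i$. For $n=1$ these opers come from pencils of the form \eqref{ex}. For larger $n$ the two constructions part ways.

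\begin{prop}
For $n\geq2$ the flows defined by opers differ from those of Theorem \ref{A}, for any choice of origin for $\theta$.
\end{prop}

\begin{proof}
The oper depends on $p_i$ and $r_i$ only through $p_i+\e r_i$, so the vectors $\partial/\partial p_i-\e^{-1}\partial/\partial r_i$ are isomonodromic. Let $H$ be the constant coefficient of $Q$. Since $p_i^2=Q(q_i)$, the $\e$-independent part of the flow lifting $\partial/\partial H$ is $\sum_i(2p_i)^{-1}\partial/\partial p_i$.

Up to sign and translation, the image of $\theta$ in the Jacobian of $\Sigma$ is the class of $\sum_i(q_i,p_i)-n\infty$, as in \cite[Section 6.6]{BDM}. The functions $(t,q,p)$ are local co-ordinates on the relative Jacobian wherever the $q_i$ are distinct. So the flows have poles along the $2n+1$ distinct translates of the theta divisor $\Theta$ on which some $q_i$ is a zero of $Q$.

On the other hand, $N$ has monodromy $e^{-2\theta}$. So $\cD$ is the inverse image of a translate of $\Theta$ under multiplication by $2$, and is numerically equivalent to $4\Theta$. It cannot contain $2n+1>4$ translates of $\Theta$.
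\end{proof}

For $n\ge2$ each of these $2n+1$ translates contains the trivial divisor class, because $2a\sim2\infty$ for $a\in R$. With that class as origin, the structure defined by opers is therefore singular along the zero section too.

\end{document}
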